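\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\fl}{Fl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{Two-Point Curve Neighborhoods Beyond the Minimal Degree}
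\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-point curve neighborhood $\Gamma_d(\Omega_u,X_v)\subseteq\mathrm{Fl}_n$ is swept out by the rational curves of degree $d$ that join two opposite Schubert varieties. Gao, Gao, and Gao described it by rank conditions when $d$ is the minimal degree $d_{u,v}$, and asked for a description in general. We give a membership criterion in every degree. It can be decided in polynomial time whenever $d-d_{u,v}$ has a bounded number of consecutive nonzero entries.

Our main theorem shows that, without this restriction, curve neighborhoods are universal. Already for $u\le v$ and $d=(1,\dots,1)$, they include the resultant varieties of arbitrary bilinear systems. As a result, membership is NP-hard, a description by rank conditions can require size $2^{\Omega(n)}$, normality and the Cohen--Macaulay property fail, and every affine scheme of finite type occurs as a space of curves through a flag. Finally, we prove that membership is NP-hard on two-step flag varieties, in contrast with the known description for Grassmannians.
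\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Schubert calculus} asks how the Schubert varieties of the flag variety $\fl_n$ meet, and \emph{quantum Schubert calculus} asks how they are joined by rational curves. Classically, a product of two Schubert classes is represented by a \emph{Richardson variety} $\Omega_u\cap X_v$, and one tests membership in it by computing ranks of submatrices. In the quantum theory this role belongs to the \emph{two-point curve neighborhood} $\Gamma_d(\Omega_u,X_v)$ of Buch, Chaput, Mihalcea, and Perrin \cite{BCMP13,BCMP18}. Whenever the $q^d$ part of the quantum product $\sigma_u\star\sigma_{w_0v}$ is nonzero, it is a positive multiple of the class of this variety.

The cases that are understood look much like the classical one. One-point neighborhoods are Schubert varieties \cite{BM15}, and neighborhoods with $|d|=1$ are Richardson varieties \cite{LM14}. In Grassmannians and other cominuscule spaces, two-point neighborhoods are projected Richardson varieties \cite{KLS13,BCMP18}. Most recently, Gao, Gao, and Gao \cite{GGG26} proved that in the \emph{minimal degree} $d_{u,v}$ the neighborhood is a \emph{tilted Richardson variety}, cut out by $O(n^2)$ rank conditions. He and Yu \cite{HY26} constructed models of the minimal-degree case in all Lie types. The general case was posed in \cite[Problem~1.1 and Section~2.3]{GGG26}.

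\begin{prob}\label{prob:main}
For arbitrary $u$, $v$, and $d$, find an explicit test for whether a given flag lies in $\Gamma_d(\Omega_u,X_v)$.
\end{prob}

We show that Problem~\ref{prob:main} has an efficient solution in a large range of degrees, and that it has none in general. The dividing line is drawn by the \emph{excess} $d-d_{u,v}$.

For a $k$-dimensional subspace $A\subseteq\C^n$, let $\rank_J(A)$ be the dimension of its projection to the coordinates in $J$. Write $u[k]=\{u_1,\dots,u_k\}$. We measure how far $A$ is from $\Omega_u$, from $X_v$, and from a flag $F_\bullet$ by three \emph{defects}:
\begin{align*}
\alpha_u(A)&:=\max_{0\le r\le n}\bigl(\rank_{[1,r]}(A)-\#(u[k]\cap[1,r])\bigr),\\
\beta_v(A)&:=\max_{0\le r\le n}\bigl(\rank_{[r+1,n]}(A)-\#(v[k]\cap[r+1,n])\bigr),\\
\gamma_F(A)&:=k-\dim(A\cap F_k).
\end{align*}
The \emph{cost} of a subbundle $S\subseteq\cO^n$ on $\P^1$, with fibers $S|_z$, is
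\[
\cost(S):=-\deg S+\alpha_u(S|_0)+\beta_v(S|_\infty)+\gamma_F(S|_1).
\]
Our first theorem is the positive half of the answer.

\begin{theorem}\label{thm:criterion}
Let $u,v\in S_n$ and $d\in\Z_{\ge0}^{n-1}$.
\begin{enumerate}
\item A flag $F_\bullet$ lies in $\Gamma_d(\Omega_u,X_v)$ if and only if there are subbundles $S_1\subset\dots\subset S_{n-1}\subset\cO^n$ with $\rank S_k=k$ and $\cost(S_k)\le d_k$ for all $k$.
\item Fix $\rho\ge0$. If $d-d_{u,v}$ has at most $\rho$ consecutive positive entries, then membership of a flag given by a rational matrix can be decided in polynomial time.
\end{enumerate}
\end{theorem}

The case $\rho=0$ is the setting of tilted Richardson varieties. For $\rho\ge1$, the entries of the excess may be arbitrarily large and arbitrarily numerous.

Our main theorem shows what happens when the runs in the excess are long, even if each entry is only $1$. Put $\theta:=(1,\dots,1)$. Fix integers $a,b,h\ge2$ and $m\ge1$, and let $n=a+mh+b$. Split $[n]$ into consecutive blocks $I_0,I_1,\dots,I_m,I_{m+1}$ of sizes $a,h,\dots,h,b$. Define
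\begin{equation}\label{eqn:uv}
u:=s_a\,s_{a+h}\cdots s_{a+mh},\qquad v_1:=a,\quad v_n:=n-b+1,\quad v_2>\dots>v_{n-1}.
\end{equation}
Then $u\le v$, so $d_{u,v}=0$. Identify the big cell $U\subset\fl_n$ with the set of lower unitriangular matrices. For $L\in U$ and $0\le j\le m$, define a $b\times a$ matrix by multiplying two blocks:
\[
C_j(L):=L[I_{m+1},I_j]\cdot L^{-1}[I_j,I_0].
\]

\begin{theorem}[universality]\label{thm:main}
For $u$ and $v$ as in \eqref{eqn:uv}, a flag $L\in U$ lies in $\Gamma_\theta(\Omega_u,X_v)$ if and only if the bilinear forms $\psi\,C_j(L)\,y$, for $1\le j\le m$, have a common zero $(y,\psi)\in\P^{a-1}\times\P^{b-1}$. Moreover, over $U$, the Gromov--Witten variety maps properly and birationally onto the variety of these common zeros.
\end{theorem}

Every $m$-tuple of matrices of rank at most $h$ has the form $(C_1(L),\dots,C_m(L))$. So Theorem~\ref{thm:main} places projective elimination theory inside a single family of curve neighborhoods.

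\begin{cor}\label{cor:main}
The following hold for $d=\theta$ and the pairs $u\le v$ of \eqref{eqn:uv}.
\begin{enumerate}
\item Deciding membership in $\Gamma_\theta(\Omega_u,X_v)$ is NP-hard, even for flags given by unitriangular matrices with entries in $\{0,\pm1\}$.
\item Let $b=a$, $h=2$, and $m=2a-1$, so that $n=6a-2$. Suppose that $\Gamma_\theta(\Omega_u,X_v)$ is described by a Boolean combination of conditions $\rank(A_i)\le r_i$, where the entries of the matrix $A_i$ are polynomials of degree at most $\delta_i$ in the Pl\"ucker coordinates, or in the entries of a matrix representative. Then
\[
\sum_i(r_i+1)\delta_i\ \ge\ \binom{2a-2}{a-1}\ \ge\ \frac{2^{(n-4)/3}}{n}.
\]
\item Every affine scheme of finite type over $\C$ is the scheme of stable maps with smooth domain in some fiber of $\ev_3\colon GW_\theta(\Omega_u,X_v)\to\fl_n$. Every finite scheme is an entire fiber.
\item There is a non-normal curve neighborhood in $\fl_{10}$, and one that is not Cohen--Macaulay in $\fl_{12}$.
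\item For $h=a$ and $m=a+b-2$, the map $\ev_3$ is surjective of degree $\binom{a+b-2}{a-1}$.
\end{enumerate}
\end{cor}

Part (2) needs no hypothesis from complexity theory. It rules out any extension of the rank conditions of \cite{GGG26} to all degrees that has polynomial size. Part (5) contrasts with the minimal degree, where $\ev_3$ has degree one \cite[Section~7.2]{GGG26}.

One might instead hope to extend the description for Grassmannians to flag varieties with few steps. Our last theorem shows that this fails at the first step.

\begin{theorem}\label{thm:two-step}
Deciding membership in a two-point curve neighborhood of a two-step flag variety $\fl(a,b;n)$ is NP-hard.
\end{theorem}

Several ideas here come from earlier work. Replacing a stable map by its main component and the degrees of its tails is the idea behind quasi-maps \cite{FM99}, and Theorem~\ref{thm:criterion}(1) combines it with the minimal-degree formula of \cite{GGG26}. Describing curves of small degree by their constant subbundles goes back to \cite{BKT03}. Corollary~\ref{cor:main}(3) is an instance of Murphy's law in the sense of Vakil \cite{Vak06}. Universality is known for permutation array schemes \cite{BV08} and quiver Grassmannians \cite{Rei13}, and the hardness of bilinear systems is standard \cite{BFS99,HL13}. What is new is that these phenomena occur for curve neighborhoods, together with the tractable range in Theorem~\ref{thm:criterion}(2). We do not give a combinatorial rule for Gromov--Witten invariants. Our hardness results concern special flags and do not obstruct such a rule.

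The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the two results that we use throughout. Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:universal} proves Theorem~\ref{thm:main}, and Section~\ref{sec:consequences} deduces Corollary~\ref{cor:main}. Section~\ref{sec:two-step} treats two-step flag varieties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flags and Schubert Varieties}
We work over $\C$ and use the conventions of \cite{GGG26}. An invertible matrix represents the flag whose $k$-th subspace is spanned by its first $k$ columns. The permutation $w$ gives the coordinate flag $e_w$, and $E_j\subseteq\C^n$ is the span of the first $j$ standard basis vectors. Let $B$ and $B_-$ be the groups of invertible upper and lower triangular matrices. Then $X_v=\overline{Be_v}$ and $\Omega_u=\overline{B_-e_u}$. For $F_\bullet\in B_-e_x$ we have
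\begin{equation}\label{eqn:cell}
\rank_{[1,r]}(F_k)=\#(x[k]\cap[1,r]).
\end{equation}
The divisor $\Omega_{s_k}$ is the zero set of the $k$-th leading principal minor. In any partial flag variety, an irreducible closed $B$-stable subset is a Schubert variety, and likewise for $B_-$.

\subsection{Curve Neighborhoods}
Let $Y$ be a partial flag variety. Let $\Omega$ and $X$ be a $B_-$-stable and a $B$-stable Schubert variety in $Y$. The \emph{Gromov--Witten variety} and the \emph{two-point curve neighborhood} are
\[
GW_d(\Omega,X):=\ev_1^{-1}(\Omega)\cap\ev_2^{-1}(X)\subseteq\overline M_{0,3}(Y,d),\qquad
\Gamma_d(\Omega,X):=\ev_3\bigl(GW_d(\Omega,X)\bigr).
\]

\begin{prop}[{\cite{FW04}, \cite[Corollary~3.3]{BCMP13}}]\label{prop:irreducible}
The scheme $GW_d(\Omega,X)$ is empty, or is a reduced and irreducible projective variety.
\end{prop}

In particular, $\Gamma_d(\Omega,X)$ is the closure of the image of any nonempty open subset of $GW_d(\Omega,X)$.

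A morphism $\P^1\to\fl_n$ is the same as a flag of subbundles $S_1\subset\dots\subset S_{n-1}\subset\cO^n$. Its degree is $(-\deg S_1,\dots,-\deg S_{n-1})$. A \emph{curve} will mean a map from a connected nodal curve of genus zero, possibly constant. Through each flag there is a curve whose degree is any given unit vector. So we can always raise the degree of a curve by attaching components.

\subsection{Minimal Degrees}
The \emph{quantum Bruhat graph} is a directed graph on $S_n$ whose edges $w\to wt_{ij}$ carry degrees \cite{Pos05}. We need only the following property. Each edge either has degree zero and goes up in the Bruhat order, or has the degree of the torus-stable curve joining $e_w$ to $e_{wt_{ij}}$.

\begin{theorem}[{\cite[Theorem~3.3]{GGG26}}]\label{thm:depth}
The shortest paths from $u$ to $v$ in the quantum Bruhat graph have degree $d_{u,v}$, whose $k$-th entry is
\[
d_k(u,v)=\max_{0\le r\le n}\bigl(\#(v[k]\cap[1,r])-\#(u[k]\cap[1,r])\bigr).
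\]
\end{theorem}

\section{A Criterion in Every Degree}\label{sec:criterion}

In this section, we prove Theorem~\ref{thm:criterion}. We first establish the criterion. We then show that a step with no excess determines its subbundle, and finally that a short run of steps with excess is a problem of bounded size.

\subsection{Defects and Tails}
The next lemma is a rank form of the description of one-point neighborhoods in \cite{BM15}.

\begin{lemma}\label{lemma:tail}
A flag $A_\bullet$ is joined to $\Omega_u$ by a curve of degree $e$ if and only if $\alpha_u(A_k)\le e_k$ for all $k$. The same holds for $X_v$ with $\beta_v$, and for the point $F_\bullet$ with $\gamma_F$.
\end{lemma}

\begin{proof}
Let $S\subseteq\cO^n$ be a subbundle, and project it to the first $r$ coordinates. The kernel has nonpositive degree, so the image sheaf has degree at least $\deg S$. Its saturation has nonpositive degree, so the image has colength at most $-\deg S$ in its saturation. Hence the values of $\rank_{[1,r]}(S|_z)$ at any two points differ by at most $-\deg S$. The same is then true of $\alpha_u(S|_z)$. Since $\alpha_u$ vanishes on the subspaces of flags in $\Omega_u$, summing over a chain of components proves necessity.

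Conversely, let $A_\bullet\in B_-e_x$. Then $\alpha_u(A_k)=d_k(u,x)$ by \eqref{eqn:cell}. For each degree, the set of flags joined to $\Omega_u$ in that degree is closed and $B_-$-stable. So it contains $\Omega_w$ as soon as it contains $e_w$. Following a shortest path from $u$ to $x$ edge by edge, Theorem~\ref{thm:depth} shows that $A_\bullet$ is joined to $\Omega_u$ in degree $d_{u,x}$. We then raise the degree to $e$.

Reversing the coordinates gives the claim for $X_v$. The point $F_\bullet$ is a translate of $\Omega_{w_0}$. The corresponding defect of a $k$-dimensional space $A$ is $\max_s\bigl(\min(k,s)-\dim(A\cap F_s)\bigr)$. This maximum is attained at $s=k$, so it equals $\gamma_F(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
Take a stable map in $GW_d(\Omega_u,X_v)$ whose third marked point maps to $F_\bullet$. Its domain has a unique component to which the three marked points retract at three distinct points. Identify this component with $\P^1$ so that these points are $0$, $\infty$, and $1$. The map on this component is a flag of subbundles $S_\bullet$. The trees attached at the three points join $S_\bullet|_0$ to $\Omega_u$, $S_\bullet|_\infty$ to $X_v$, and $S_\bullet|_1$ to $F_\bullet$. Lemma~\ref{lemma:tail} gives $\cost(S_k)\le d_k$.

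Conversely, given $S_\bullet$, attach the three curves provided by Lemma~\ref{lemma:tail}, raise the total degree to $d$, and stabilize.
\end{proof}

\subsection{Steps of Minimal Degree}
Let $D_r(z)$ be the diagonal matrix whose first $r$ entries are $z$ and whose other entries are $1$.

\begin{lemma}\label{lemma:tight}
Let $r$ attain the maximum defining $d_k(u,v)$. Every subbundle $S\subseteq\cO^n$ of rank $k$ has $\cost(S)\ge d_k(u,v)$. If equality holds, then $S|_z=D_r(z)F_k$ for all $z\ne0,\infty$.
\end{lemma}

\begin{proof}
Put $e=-\deg S$, $\lambda=\rank_{[1,r]}(S|_0)$, and $\mu=\rank_{[r+1,n]}(S|_\infty)$. The Pl\"ucker coordinates $p_I$ of $S$ are sections of $\cO(e)$. Put $j(I)=\#(I\cap[1,r])$. The minor $p_I$ uses $j(I)$ rows from a block of rank $\lambda$ at $0$, so it vanishes there to order at least $j(I)-\lambda$. Similarly, it vanishes at $\infty$ to order at least $k-j(I)-\mu$. Some $p_I$ is nonzero, so $e\ge k-\lambda-\mu$.

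Using this $r$ in both $\alpha_u$ and $\beta_v$ gives
\[
\cost(S)\ \ge\ d_k(u,v)+(e-k+\lambda+\mu)+\gamma_F(S|_1).
\]
If $\cost(S)=d_k(u,v)$, then $S|_1=F_k$ and $e=k-\lambda-\mu$. Each $p_I$ is then a constant multiple of $z^{j(I)-\lambda}$, which says that $S|_z=D_r(z)S|_1$.
\end{proof}

\subsection{Bounded Runs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(2)]
If the excess has a negative entry, the neighborhood is empty by Lemma~\ref{lemma:tight}. Otherwise call $k$ \emph{tight} if $d_k=d_k(u,v)$. We also call $0$ and $n$ tight, with $S_0=0$ and $S_n=\cO^n$.

For tight $k$, Lemma~\ref{lemma:tight} leaves one candidate for $S_k$. The sections of the twist $S_k(j)$ are the polynomial vectors $p$ of degree at most $j$ with $D_r(z)^{-1}p(z)\in F_k\otimes\C(z)$. These are linear conditions on $p$. The twist $S_k(1)$ is generically generated by the sections $D_r(z)x$ with $x\in F_k$, so the summands of $S_k$ have degrees in $\{-1,0\}$. Thus linear algebra computes $S_k$ in polynomial time. We check that the candidates are nested and have cost at most $d_k$.

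It remains to fill in the subbundles between consecutive tight indices $k<l$. Different gaps impose independent conditions. Put $W=S_l/S_k$, a bundle of rank $s=l-k\le\rho+1$. We seek subbundles $W_i=S_{k+i}/S_k$ of $W$.

\emph{Step 1: the splitting type of $W$ is bounded.} As a quotient of $S_l$, the bundle $W$ has summands of degree at least $-1$. The annihilator of $S_k$ has fibers $zD_r(z)^{-1}F_k^\perp$, so its summands also have degrees in $\{-1,0\}$. As a subbundle of $\cO^n/S_k$, the bundle $W$ therefore has summands of degree at most $1$. For $j\ge0$ we have $H^0(W(j))=H^0(S_l(j))/H^0(S_k(j))$. So linear algebra also gives an explicit splitting of $W$.

\emph{Step 2: the degrees of the $W_i$ can be bounded.} Suppose that a solution has
\[
\deg W_i\le\tfrac12(\deg W_{i-1}+\deg W_{i+1})-3
\]
for some $i$. The rank two bundle $W_{i+1}/W_{i-1}$ has a line subbundle of at least half its degree. Replace $W_i$ by the preimage of this line subbundle. The degree of $W_i$ rises by at least $3$. The old and new fibers of $S_{k+i}$ share a hyperplane, so each of the three defects rises by at most $1$. Hence the cost does not increase.

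Degrees are bounded above, so this process stops. When it stops, the function $i\mapsto\deg W_i-3i^2$ is concave. Since $W_0=0$ and $|\deg W|\le s$, we obtain $-s-3s^2\le\deg W_i\le s$.

\emph{Step 3: a finite test.} For a subspace $H\subseteq\C^n$ and a point $z$, let $\overline H$ be the image of $H\cap S_l|_z$ in $W|_z$. Then
\[
\dim(S_{k+i}|_z\cap H)=\dim(S_k|_z\cap H)+\dim(W_i|_z\cap\overline H).
\]
The two coordinate flags and $F_\bullet$ induce flags in $W|_0$, $W|_\infty$, and $W|_1$. By this formula, $\cost(S_{k+i})$ is determined by $\deg W_i$ and by the three Schubert cells containing the fibers of $W_\bullet$ at these points. It can be computed from them in polynomial time.

For fixed $\rho$, there are finitely many choices of a splitting type, degrees as in Step 2, and three Schubert cells. For each choice, consider the triples of reference flags for which a flag of subbundles with these data exists. By Chevalley's theorem, they form a constructible set defined over $\mathbb Q$, and this set does not depend on the input. So we evaluate a fixed list of polynomials at the three induced flags, and check whether some realizable choice meets the bounds on the cost.
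\end{proof}

\section{Universality in Degree $(1,\dots,1)$}\label{sec:universal}

In this section, we prove Theorem~\ref{thm:main}. We show that a curve of degree $\theta$ through a given flag is the orbit of a one-parameter group of transvections. The Schubert conditions then become bilinear equations on its generator.

\subsection{Curves of Degree $\theta$}
We write vectors $y$ as columns and covectors $\psi$ as rows, so that $y\psi$ is a matrix of rank one.

\begin{lemma}\label{lemma:lines}
The morphisms $f\colon\P^1\to\fl_n$ of degree $\theta$ with $f(0)=F_\bullet$ are exactly the maps $f(t)=(1+tN)F_\bullet$, where
\[
N=y\psi,\qquad \psi y=0,\qquad \psi(F_1)\ne0,\qquad y\notin F_{n-1}.
\]
The matrix $N$ is determined by $f$. The first subspace of $f(\infty)$ is $\C y$, and its hyperplane is $\ker\psi$.
\end{lemma}

\begin{proof}
Let $S_\bullet$ be the flag of subbundles of $f$. Each $S_k$ is a subbundle of $\cO^n$ of degree $-1$, so $S_k\cong\cO^{k-1}\oplus\cO(-1)$. Its trivial part is a constant subspace $K_k$ of dimension $k-1$, and $K_k\subset K_{k+1}$.

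We claim that $S_k=(K_k\otimes\cO)\oplus S_1$ for $1\le k\le n-1$. This is clear for $k=1$. Assume it for some $k<n-1$. If $S_1\subseteq K_{k+1}\otimes\cO$, then $S_k=K_{k+1}\otimes\cO$ by comparing ranks, which contradicts $\deg S_k=-1$. So the map $S_1\to S_{k+1}/(K_{k+1}\otimes\cO)\cong\cO(-1)$ is nonzero. It is therefore an isomorphism, and the claim follows.

Write $S_1|_t=\C(x+ty)$, where $x$ spans $F_1$. By the claim, $\C^n=K_{n-1}\oplus\C x\oplus\C y$. Let $\psi$ vanish on $K_{n-1}$ and on $y$, with $\psi x=1$. The product $N=y\psi$ does not depend on the choice of $x$, and
\begin{equation}\label{eqn:line}
(1+tN)F_k=K_k\oplus\C(x+ty)=S_k|_t.
\end{equation}
The conditions on $N$ and the description of $f(\infty)$ follow.

Conversely, given $N$, put $K_k=F_k\cap\ker\psi$ and choose $x\in F_1$ with $\psi x=1$. Since $y\notin F_{n-1}$, the vectors $x$ and $y$ are independent modulo $K_{n-1}$. So \eqref{eqn:line} defines a morphism of degree $\theta$, and the construction above returns $N$.
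\end{proof}

\subsection{The Incidence Variety}
Let $u$ and $v$ be as in \eqref{eqn:uv}, and put $k_j=a+jh$. The reflections $s_{k_j}$ commute because $h\ge2$. By the subword property, $\Omega_u=\bigcap_{j=0}^m\Omega_{s_{k_j}}$. We also have
\[
X_v=\{F_\bullet: F_1\subseteq E_a,\ E_{n-b}\subseteq F_{n-1}\}.
\]
Indeed, this set is $B$-stable and is a flag bundle over $\P^{a-1}\times\P^{b-1}$, and $e_v$ is its largest coordinate flag. Since $u_1=1$ and $u_n=n$, it contains $e_u$. Thus $u\le v$.

We regard $y\in\C^a$ as a vector supported on $I_0$, and $\psi\in\C^b$ as a covector supported on $I_{m+1}$. Then $\psi y=0$ automatically. For $L\in U$ and $1\le j\le m$, write
\[
P_j:=L[I_{m+1},I_j],\qquad Q_j:=L^{-1}[I_j,I_0],\qquad\text{so that }C_j=P_jQ_j.
\]
As coordinates on the affine space $U$, take the free entries in the last $b$ rows of $L$ and the free entries in the first $n-b$ rows of $L^{-1}$. The entries of all the $P_j$ and $Q_j$ are distinct members of this coordinate system.

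\begin{construction}\label{construction:L}
Given any matrices $P_j$, $Q_j$, and $C_0$ of the right sizes, let $P$ be the row of blocks $P_1,\dots,P_m$ and let $Q$ be the column of blocks $Q_1,\dots,Q_m$. These data are realized by
\[
L=\begin{pmatrix}1&0&0\\-Q&1&0\\C_0&P&1\end{pmatrix},\qquad\text{for which}\quad
L^{-1}[I_{m+1},I_0]=-\sum_{j=0}^mC_j.
\]
\end{construction}

\begin{defin}
The \emph{incidence variety} is the subscheme
\[
\cI:=\{(L,y,\psi)\in U\times\P^{a-1}\times\P^{b-1}:\psi\,C_j(L)\,y=0\text{ for }1\le j\le m\}.
\]
Writing $F_\bullet$ for the flag of $L$, we let $\cI^\circ\subseteq\cI$ be the open subset on which
\begin{equation}\label{eqn:open}
\psi\,C_0(L)\,y\ne0,\qquad\psi(F_1)\ne0,\qquad y\notin F_{n-1}.
\end{equation}
\end{defin}

\begin{lemma}\label{lemma:incidence}
The scheme $\cI$ is reduced and irreducible, and $\cI^\circ$ is nonempty.
\end{lemma}

\begin{proof}
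Work locally on $\P^{a-1}\times\P^{b-1}$, with chosen representatives of $y$ and $\psi$. The entries of the vectors $\psi P_j$ and $Q_jy$ can be completed to linear coordinates on $U$. In these coordinates, the equations define $m$ quadrics of rank $2h\ge4$ in disjoint sets of variables. So $\cI$ is a locally trivial bundle with reduced and irreducible fiber.

For a point of $\cI^\circ$, let $L$ be the identity matrix with an extra $1$ in position $(n,1)$. Let $y$ be the first basis vector and $\psi$ the last coordinate function.
\end{proof}

We now prove a precise form of Theorem~\ref{thm:main}. Let $GW_U$ be the preimage of $U$ in $GW_\theta(\Omega_u,X_v)$ under $\ev_3$. Let $GW_U^\circ$ be its open subset of maps with smooth domain.

\begin{theorem}\label{thm:precise}
There is a proper surjective morphism $\pi\colon GW_U\to\cI$ over $U$. It satisfies $\pi^{-1}(\cI^\circ)=GW_U^\circ$ and restricts to an isomorphism $GW_U^\circ\cong\cI^\circ$. In particular, $\Gamma_\theta(\Omega_u,X_v)\cap U$ is the image of $\cI$ in $U$.
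\end{theorem}

\begin{proof}
Define $\pi\colon GW_U\to U\times\P^{a-1}\times\P^{b-1}$ by recording the flag at the third marked point, together with the line and the hyperplane of the flag at the second marked point. This morphism is proper.

For a map with smooth domain, place the first, second, and third marked points at $t=1$, $\infty$, and $0$. By Lemma~\ref{lemma:lines}, the map is $f(t)=(1+ty\psi)L$, subject to the last two conditions in \eqref{eqn:open}. We have $f(\infty)\in X_v$ exactly when $y$ is supported on $I_0$ and $\psi$ is supported on $I_{m+1}$.

Next consider $f(1)$. Let $\Pi_k$ be the coordinate projection onto $E_k$. The leading $k\times k$ block of $L$ has determinant $1$, and its inverse is the leading block of $L^{-1}$. By the determinant formula for a rank one update, the $k$-th leading principal minor of $(1+y\psi)L$ equals $1+\psi L\Pi_kL^{-1}y$. For $k=k_j$, this is
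\[
1+\psi(C_0+C_1+\dots+C_j)y.
\]
Hence $f(1)\in\Omega_u$ if and only if
\[
\psi C_0y=-1\qquad\text{and}\qquad\psi C_jy=0\quad\text{for }1\le j\le m.
\]
At a point of $\cI^\circ$, the first equation fixes the scale of $N=y\psi$. So $\pi$ restricts to a bijection $GW_U^\circ\to\cI^\circ$. The family \eqref{eqn:line} gives an inverse morphism $\sigma$. Both schemes are reduced, so this restriction is an isomorphism.

By Proposition~\ref{prop:irreducible} and Lemma~\ref{lemma:incidence}, the open set $GW_U^\circ$ is dense in the reduced scheme $GW_U$. Thus $\pi$ factors through $\cI$. Its image is closed and contains the dense set $\cI^\circ$, so it is all of $\cI$. Finally, $\sigma$ is a section of the separated morphism $\pi^{-1}(\cI^\circ)\to\cI^\circ$. Its image $GW_U^\circ$ is therefore closed in $\pi^{-1}(\cI^\circ)$. Being dense, it is the whole of $\pi^{-1}(\cI^\circ)$.
\end{proof}

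\begin{ex}\label{ex:ten}
Let $a=b=h=2$ and $m=3$. Then $n=10$, and
\[
u=1\;3\;2\;5\;4\;7\;6\;9\;8\;10,\qquad v=2\;10\;8\;7\;6\;5\;4\;3\;1\;9.
\]
Write the entries of $C_1,C_2,C_3$ as the rows of a $3\times4$ matrix. Its four signed maximal minors form a $2\times2$ matrix. The flag $L$ lies in $\Gamma_\theta(\Omega_u,X_v)$ exactly when this $2\times2$ matrix is singular.
\end{ex}

\section{Consequences of Universality}\label{sec:consequences}

In this section, we prove the five parts of Corollary~\ref{cor:main}. In each case we choose a bilinear system and realize it by Construction~\ref{construction:L}. We abbreviate $\Gamma=\Gamma_\theta(\Omega_u,X_v)$.

\subsection{Hardness of Membership}

\begin{proof}[Proof of Corollary~\ref{cor:main}(1)]
We reduce from \textsc{One-in-three 3SAT} without negations, which is NP-complete \cite{GJ79}. The input is a list of three-element subsets of $[s]$. One asks for a vector in $\{0,1\}^s$ with exactly one entry equal to $1$ in each subset.

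Take $a=b=s+1$ and $h=2$, and index the coordinates of $y$ and $\psi$ by $0,\dots,s$. Consider the forms
\[
y_i\psi_j-y_j\psi_i\quad(i<j),\qquad y_i(\psi_i-\psi_0)\quad(i\ge1),\qquad (y_i+y_j+y_l-y_0)\psi_0,
\]
with one form of the last kind for each subset $\{i,j,l\}$. Each is a sum of at most two products of linear forms with coefficients in $\{0,\pm1\}$. So Construction~\ref{construction:L}, with $C_0=0$, gives a matrix $L$ of polynomial size with entries in $\{0,\pm1\}$.

The forms of the first kind force $\psi$ to be proportional to $y$. Those of the second kind then give $y_i(y_i-y_0)=0$. Hence $y_0\ne0$ and $y_i/y_0\in\{0,1\}$. The remaining forms impose the one-in-three conditions. By Theorem~\ref{thm:main}, $L\in\Gamma$ if and only if the instance has a solution.
\end{proof}

\subsection{A Lower Bound for Rank Conditions}

\begin{proof}[Proof of Corollary~\ref{cor:main}(2)]
Choose linear forms $\ell_1,\dots,\ell_{2a-2}$ on $\C^a$ such that any $a$ of them are independent. Take the first $2a-2$ bilinear forms to be $\ell_j(y)\ell_j(\psi)$. At a common zero, at most $a-1$ of the $\ell_j$ vanish on $y$, and at most $a-1$ vanish on $\psi$. So these two sets of indices are complementary. There are exactly $D=\binom{2a-2}{a-1}$ common zeros $(y^{(i)},\psi^{(i)})$, and the points $y^{(i)}$ are distinct.

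Choose a column vector $p$ and row vectors $q_1,q_2$ such that all $\psi^{(i)}p$ and $q_2y^{(i)}$ are nonzero, and the ratios $t_i=-q_1y^{(i)}/q_2y^{(i)}$ are distinct. Let $P_m$ have columns $p$ and $tp$, and let $Q_m$ have rows $q_1$ and $q_2$. The last form is then $(\psi p)(q_1y+tq_2y)$.

Construction~\ref{construction:L} gives a family $L(t)$, and $L(t)\in\Gamma$ exactly when $t\in\{t_1,\dots,t_D\}$. Only one column of $L(t)$ depends on $t$. So all its entries and all its Pl\"ucker coordinates have degree at most one in $t$.

On this family, a condition $\rank(A_i)\le r_i$ holds either for all $t$ or for at most $(r_i+1)\delta_i$ values of $t$. Outside the union of these finite sets, the Boolean combination has a constant truth value. This value is false, because $L(t)\in\Gamma$ for only finitely many $t$. So the union contains all $D$ points $t_i$. Finally, $D\ge4^{a-1}/(2a-1)\ge2^{(n-4)/3}/n$.
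\end{proof}

\subsection{Fibers of the Evaluation Map}

\begin{proof}[Proof of Corollary~\ref{cor:main}(3)]
After adding variables for products, any affine scheme $Z$ of finite type is cut out in some $\C^s$, $s\ge1$, by polynomials $g$ of degree at most two. Take $a=b=h=s+1$. Label the coordinates by $0,\dots,s$ so that $y_0$ is the first coordinate of $y$ and $\psi_0$ is the last coordinate of $\psi$.

As our bilinear forms, take the minors $y_i\psi_j-y_j\psi_i$ and, for each $g$, a form that restricts to $y_0^2\,g(y/y_0)$ when $\psi=y$. Append minus the sum of all these forms, so that $C_1+\dots+C_m=0$. Apply Construction~\ref{construction:L} with $Q_j=1$, $P_j=C_j$, and $\psi C_0y=\psi_0y_0$.

The first two conditions in \eqref{eqn:open} become $\psi_0y_0\ne0$ and $\psi_0\ne0$. The third says that the last entry of $L^{-1}y$ is nonzero, and this entry is $-y_0$. So the fiber of $\cI^\circ$ over $L$ is the chart $y_0\psi_0\ne0$ of the zero scheme, which is $Z$. By Theorem~\ref{thm:precise}, it is also the fiber of $GW_U^\circ$.

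If $Z$ is finite, choose the coordinates $x_i$ so that $1,x_1,\dots,x_s$ span its coordinate ring. Include among the $g$ the relations that express each $x_ix_j$ in this span. Then no common zero has $y_0=0$. So the fiber of $\cI$ over $L$ lies in $\cI^\circ$, and the entire fiber of $\ev_3$ is $Z$.
\end{proof}

\subsection{Singularities and Degree}
Suppose that $h=a$. Let $R$ be the \emph{resultant variety} of $m$-tuples of $b\times a$ matrices whose forms have a common zero. Let $U'\subseteq U$ be the open set on which every $Q_j$ is invertible. On $U'$, we can replace the coordinates $P_j$ by $C_j=P_jQ_j$. Theorem~\ref{thm:main} then gives
\begin{equation}\label{eqn:product}
\Gamma\cap U'\cong R\times U'',
\end{equation}
where $U''$ is an open subset of an affine space.

\begin{proof}[Proof of Corollary~\ref{cor:main}(4) and (5)]
Let $a=b=h=2$ and $m\ge3$. The variety $R$ is the image of a vector bundle over $\P^1\times\P^1$, whose fiber over $(y,\psi)$ consists of the tuples vanishing there. This map is proper, and its source has dimension $4m-(m-2)$.

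Consider the tuple $(y_0\psi_1,\ y_1\psi_0,\ 0,\dots,0)$. Its zero scheme consists of two reduced points $(y^{(i)},\psi^{(i)})$, $i=1,2$. So the map is an immersion at both points of this fiber. Analytically near the tuple, $R$ is therefore a union of two smooth branches of codimension $m-2$.

The tangent space to the $i$-th branch contains all tuples that vanish at the $i$-th point. So its conormal space consists of functionals of the form
\[
(C'_j)_j\ \longmapsto\ \sum_j\mu_j\,\psi^{(i)}C'_j\,y^{(i)}.
\]
The two tensors $y^{(i)}\psi^{(i)}$ are linearly independent, so the two conormal spaces meet only in zero. Thus the branches are transversal, and they meet in codimension $m-2$ inside each of them.

For $m=3$, the presence of two branches shows that $R$ is not normal. For $m=4$, removing a subset of codimension two disconnects the germ of $R$. So $R$ is not Cohen--Macaulay, by Hartshorne's connectedness theorem \cite{Har62}. By \eqref{eqn:product}, the same holds for $\Gamma$, with $n=10$ and $n=12$ respectively.

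For (5), a general tuple of $a+b-2$ bilinear forms has $\binom{a+b-2}{a-1}$ reduced common zeros, by the theorems of Bertini and B\'ezout. This is the degree of $\cI\to U$, and $\pi$ is birational.
\end{proof}

\begin{remark}
The same varieties occur in every classical series. Let $G$ have a standard Levi subgroup of type $A_{n-1}$. Take $u$ and $v$ in its Weyl group, and take $d$ in the span of its coroots. A curve of degree $d$ that meets $X_v$ lies in the flag variety of the Levi subgroup. So the curve neighborhood in $G/B$ equals the one in $\fl_n$.
\end{remark}

\section{Two-Step Flag Varieties}\label{sec:two-step}

In this section, we prove Theorem~\ref{thm:two-step}. We show that a curve neighborhood in $\fl(a,b;n)$ can express the existence of a small subspace meeting many given subspaces. We then encode the vertex cover problem in this way.

\subsection{Common Transversals}
Fix integers $m>r\ge1$. Put $b=2m$, and let $m-r\le a<b$. Split the coordinates of $\C^n$ into consecutive blocks $J_0,\dots,J_{m+1}$, where $|J_0|=|J_{m+1}|=b$ and $|J_s|=b-2$ for $1\le s\le m$. Let $V_{<s}$ and $V_{>s}$ be the coordinate subspaces on the blocks before and after $J_s$.

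Define $\Omega\subseteq\fl(a,b;n)$ by the conditions
\[
\dim(F_b\cap V_{>s})\ge b-s+1\qquad(1\le s\le m).
\]
It is the preimage of a $B_-$-stable Schubert variety in the Grassmannian.

Define $X$ as the set of $(F_a,F_b)$ for which there are subspaces $K_1\subset\dots\subset K_m\subseteq F_b$ with
\[
\dim K_s=s,\qquad K_s\subseteq V_{<s},\qquad\dim(K_m\cap F_a)\ge m-r.
\]
Choose in turn the $K_s$, a subspace of $K_m$ of dimension $m-r$, the space $F_b$, and the space $F_a$. This exhibits $X$ as the image of a tower of Grassmann bundles. So $X$ is closed, irreducible, and $B$-stable, and hence is a Schubert variety.

For a point $(F_a,F_b)$, let $H_s$ be the kernel of the projection $F_b\to\C^{J_s}$. Let $U_2$ be the open set on which $F_b$ projects isomorphically to $\C^{J_0}$ and to $\C^{J_{m+1}}$, each $H_s$ is a plane, and $F_b=H_1\oplus\dots\oplus H_m$. The set $U_2$ contains every point for which $F_b$ is the image of
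\begin{equation}\label{eqn:embedding}
(\C^2)^m\longrightarrow\C^n,
\end{equation}
where the map is the identity into $\C^{J_0}$ and into $\C^{J_{m+1}}$, and forgets the $s$-th summand in $\C^{J_s}$.

\begin{prop}\label{prop:transversal}
A point $(F_a,F_b)\in U_2$ lies in $\Gamma_{(a,b)}(\Omega,X)$ if and only if there are nonzero vectors $x_s\in H_s$, $1\le s\le m$, whose images in $F_b/F_a$ span a space of dimension at most $r$.
\end{prop}

\begin{proof}
Let $Z\subseteq U_2$ be the set of points for which such vectors exist. It is closed, being the image of a closed subset of a bundle with fiber $(\P^1)^m$. It is nonempty because $a\ge m-r$.

Take a point of $Z$, and extend $x_1,\dots,x_m$ to a basis $x_1,\dots,x_b$ of $F_b$. We define linear maps $A,A'\colon F_b\to\C^n$ whose sum is the inclusion. For $s\le m$, let $Ax_s$ and $A'x_s$ be the components of $x_s$ in $V_{>s}$ and $V_{<s}$. For $s>m$, let $Ax_s$ be the component of $x_s$ in $\C^{J_{m+1}}$, and put $A'x_s=x_s-Ax_s$.

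The components of $\xi A+\eta A'$ in $\C^{J_{m+1}}$ and $\C^{J_0}$ are $\xi$ and $\eta$ times isomorphisms. So this map is injective whenever $(\xi,\eta)\ne(0,0)$. Therefore
\begin{equation}\label{eqn:pencil}
f[\xi:\eta]=\bigl((\xi A+\eta A')F_a,\ (\xi A+\eta A')F_b\bigr)
\end{equation}
is a morphism of degree $(a,b)$ with $f[1:1]=(F_a,F_b)$. Since $A$ sends $x_s,\dots,x_b$ into $V_{>s}$, we have $f[1:0]\in\Omega$. The subspaces $K_s=A'\Span(x_1,\dots,x_s)$ show that $f[0:1]\in X$. Thus $Z\subseteq\Gamma_{(a,b)}(\Omega,X)$.

For the converse, consider the maps in $GW_{(a,b)}(\Omega,X)$ with smooth domain, with third marked point in $U_2$, and with tautological subbundles $\cO(-1)^a\subset\cO(-1)^b$. They form an open set, which we have just shown to be nonempty. By Proposition~\ref{prop:irreducible}, it suffices to prove that $\ev_3$ maps this set into $Z$.

After twisting by $\cO(1)$, both subbundles are trivial. So such a map has the form \eqref{eqn:pencil}, where $A$ and $A'$ are injective and $A+A'$ is the inclusion. Since $f[1:0]\in\Omega$, the space $A^{-1}(V_{>s})$ has dimension at least $b-s+1$. Since $f[0:1]\in X$, there is a flag $K'_1\subset\dots\subset K'_m\subseteq F_b$ with
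\[
\dim K'_s=s,\qquad A'K'_s\subseteq V_{<s},\qquad\dim(K'_m\cap F_a)\ge m-r.
\]
By counting dimensions, there is a nonzero vector $x_s\in K'_s\cap A^{-1}(V_{>s})$. Then $x_s=Ax_s+A'x_s$ lies in $V_{>s}+V_{<s}$, so $x_s\in H_s$. The $H_s$ are independent, so the $x_s$ span $K'_m$. The image of $K'_m$ in $F_b/F_a$ has dimension at most $r$, as required.
\end{proof}

\subsection{Vertex Covers}

\begin{proof}[Proof of Theorem~\ref{thm:two-step}]
We reduce from \textsc{Vertex Cover}, which is NP-complete \cite{GJ79}. Take a graph with $t$ vertices, $m$ edges, and no isolated vertices, and take an integer $r\ge1$. If $r\ge m$, there is a cover of size at most $r$. If $t-r>m$, there is none, because an independent set has at most $m$ vertices. So assume that $r<m$ and $t-r\le m$.

Let $F_b$ be the image of \eqref{eqn:embedding}. Map $F_b$ onto $\C^t$ by sending the two basis vectors of $H_s$ to the basis vectors indexed by the ends of the $s$-th edge. Let $F_a$ be the kernel. Then $a=2m-t\ge m-r$, and all the data have polynomial size.

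By Proposition~\ref{prop:transversal}, $(F_a,F_b)$ lies in $\Gamma_{(a,b)}(\Omega,X)$ if and only if some subspace $T\subseteq\C^t$ of dimension at most $r$ meets the coordinate plane of every edge nontrivially. A vertex cover of size at most $r$ spans such a subspace. Conversely, given $T$, choose a set of vertices whose basis vectors form a basis of $\C^t/T$. This set has at least $t-r$ elements. It contains no edge, because the two ends of an edge are linearly dependent modulo $T$. Its complement is a vertex cover of size at most $r$.
\end{proof}

We close with a question that our results leave open. A single description of polynomial size cannot cover all degrees, but individual neighborhoods of large excess can still be well behaved.

\begin{prob}
Characterize the triples $(u,v,d)$ for which $\Gamma_d(\Omega_u,X_v)$ is normal, and those for which it is cut out by the vanishing of Pl\"ucker coordinates.
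\end{prob}

\end{document}
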